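\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem]{definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cS}{\mathcal{S}}

\title{Coloring Points for Axis-Parallel Strips\\ Below the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(k)$ be the least integer such that every finite planar point set has a $k$-coloring in which each horizontal or vertical strip with at least $m(k)$ points contains all $k$ colors. Aloupis et al.\ showed in 2009 that $2\lceil 3k/4\rceil-1\le m(k)\le 2k-1$. The two bounds agree for $k\le3$, and it has remained open whether either is asymptotically correct.

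We show that neither is. For all sufficiently large $k$,
\[
\tfrac85k-2\;\le\; m(k)\;\le\;(2-\eps)k,
\]
where $\eps>0$ is an absolute constant. The upper bound comes from a two-phase rounding algorithm. It places randomly shifted periodic windows along both axes and then repairs the windows that received too little weight. A square-function estimate shows that, on average over many scales, the repair costs less than the first phase saves. The same algorithm gives a $(2-\eps)$-approximation for weighted Hitting Set on the union of two interval hypergraphs. We also show that the natural LP for this problem has integrality gap at least $8/5$.
\end{abstract}

\section{Introduction}

A $k$-coloring of the vertices of a hypergraph is \emph{polychromatic} if every edge contains all $k$ colors. Equivalently, it is a partition of the vertices into $k$ hitting sets. In a \emph{geometric} hypergraph, the vertices are points and the edges are cut out by ranges of a fixed type. Small edges cannot be polychromatic, so one asks how many points a range must contain before all $k$ colors can be guaranteed.

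Such questions go back to Pach's problem on decomposing multiple coverings, and they also arise in sensor scheduling and in the construction of $\eps$-nets; see the survey~\cite{survey}. For intervals on a line, $k$ points suffice. For halfplanes, the answer is exactly $2k-1$~\cite{SY}. This paper concerns \emph{axis-parallel strips}, the regions between two vertical or two horizontal lines.

\begin{tcolorbox}[colback=black!2!white,colframe=black!70!white,title=\textbf{Polychromatic Coloring for Axis-Parallel Strips}]
\textbf{Input:} A finite set $P$ of points in the plane and an integer $k\ge2$.

\vspace{1mm}
\textbf{Goal:} Color $P$ with $k$ colors so that every axis-parallel strip with at least $m$ points of $P$ contains all colors. We write $m(k)$ for the least $m$ for which this is possible for every $P$.
\end{tcolorbox}

Only the orders of the points along the two axes matter. Thus $m(k)$ is also the least $m$ such that every finite set with two linear orders has a $k$-coloring in which any $m$ elements that are consecutive in either order receive all colors.

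Aloupis et al.~\cite{strips} introduced the problem and proved
\begin{equation}\label{eq:old}
2\lceil 3k/4\rceil-1\;\le\; m(k)\;\le\;2k-1 .
\end{equation}
For the upper bound, they cut both orders into groups of $k$ points and regard each point as an edge between its two groups. K\H{o}nig's edge-coloring theorem puts all colors into every group, and any $2k-1$ consecutive points contain a group. This is optimal for $k=2$ and $k=3$. To our knowledge, neither side of~\eqref{eq:old} has since been improved (see~\cite{BCS,PU}), which leaves open whether $m(k)$ is asymptotic to $3k/2$, to $2k$, or to neither. We prove that the answer is neither.

\subsection{Our Contributions}

We improve the leading constant on both sides of~\eqref{eq:old}, and we obtain parallel results for the associated Hitting Set problem. Table~\ref{tab:results} lists the bounds. Throughout the paper,
\[
\eps:=10^{-22}.
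\]
We have not optimized this constant, and we do not determine the exact asymptotics of $m(k)$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline\hline
Problem & New bound & Previous bound\\
\hline\hline
$m(k)$, upper bound for large $k$ & $(2-\eps)k$ (Thm.~\ref{thm:upper}) & $2k-1$~\cite{strips}\\
$m(k)$, lower bound & $2\lceil4k/5\rceil-2$ (Thm.~\ref{thm:lower}) & $2\lceil3k/4\rceil-1$~\cite{strips}\\
Hitting strips, approximation & $2-2\eps$ (Thm.~\ref{thm:hit}) & $2$ (folklore)\\
Hitting strips, integrality gap & $\ge8/5$ (Thm.~\ref{thm:gap}) & $\ge3/2$ (example in~\cite{strips})\\
\hline\hline
\end{tabular}
\caption{Bounds for axis-parallel strips in the plane.}
\label{tab:results}
\end{table}

\begin{restatable}[Upper bound]{theorem}{Upper}\label{thm:upper}
There is a constant $k_0$ such that $m(k)\le(2-\eps)k$ for every $k\ge k_0$.
\end{restatable}

In the other direction, an explicit point set rules out the constant $3/2$.

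\begin{restatable}[Lower bound]{theorem}{Lower}\label{thm:lower}
For every $k\ge2$, we have $m(k)\ge2\lceil4k/5\rceil-2$.
\end{restatable}

In the \emph{two-order Hitting Set problem}, we are given a set $P$ with two linear orders, weights $w\colon P\to\R_{\ge0}$, and a family $\cS$ of nonempty sets, each consecutive in one of the orders. We seek a minimum-weight subset of $P$ that meets every set of $\cS$. This is the problem of hitting horizontal and vertical strips with given points. Solving the two orders separately gives a $2$-approximation. Let $\LP$ be the value of the relaxation
\begin{equation}\label{eq:lp}
\min\Big\{\sum_{p\in P}w(p)x_p\;:\;\sum_{p\in X}x_p\ge1\ \text{ for all }X\in\cS,\quad x\ge0\Big\}.
\end{equation}

\begin{restatable}[Weighted Hitting Set]{theorem}{Hit}\label{thm:hit}
There is a randomized algorithm for the two-order Hitting Set problem that runs in expected polynomial time and returns a hitting set of expected weight at most $(2-2\eps)\LP$.
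\end{restatable}

The point set of Theorem~\ref{thm:lower} also limits every rounding of this relaxation.

\begin{restatable}[Integrality gap]{theorem}{Gap}\label{thm:gap}
The integrality gap of~\eqref{eq:lp} for the two-order Hitting Set problem is at least $8/5$, even with unit weights.
\end{restatable}

\subsection{Related Work}

\noindent\textbf{Polychromatic colorings:}
Let $m_k$ denote the analogue of $m(k)$ for a hereditary hypergraph family. Keszegh and P\'alv\"olgyi proposed the inequality $m_k\le(k-1)(m_2-1)+1$. It fails in general, but it holds with equality for many geometric families~\cite{survey}. For strips its right-hand side is $2k-1$, so Theorem~\ref{thm:upper} shows that strips miss equality by a linear term. Chekan and Ueckerdt~\cite{CU} studied other unions of range families.

\smallskip\noindent\textbf{Strips:}
In $\R^d$ the threshold is $\Theta(k\log d)$, as Planken and Ueckerdt~\cite{PU} showed with the help of a theorem of Bollob\'as et al.~\cite{BPRS}. Bursics, Csonka and Szepessy~\cite{BCS} constructed planar instances in which no set meets every $m$-point strip once or twice, so even the bound $2k-1$ cannot be recovered by repeatedly removing such a set. They also proved that the threshold for unions of $s$ strips equals $s(m(k)-1)+1$. Our bounds therefore improve the known ones for every $s$.

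\smallskip\noindent\textbf{Hitting sets:}
Hitting axis-parallel \emph{segments} is a special case of the two-order problem: list the points once row by row and once column by column. For this case, Raman, Sarkar and Yadav~\cite{RSY} obtained the factor $1+2/e$ relative to the LP, and $e/(e-1)$ for unit weights. Their analysis uses the fact that a row and a column share at most one point. Strips have no such property, and since $8/5>e/(e-1)$, Theorem~\ref{thm:gap} shows that their unweighted bound does not extend to strips.

\smallskip\noindent\textbf{Techniques:}
Laying out fractional values on a line and sampling them with a randomly shifted lattice is Madow's systematic sampling~\cite{Madow}. It is combined with a repair phase in~\cite{RSY}, and our algorithm has the same two-phase form. The bipartite graph between the two orders, and the use of clusters in the lower bound, are from~\cite{strips}. Lemma~\ref{lem:bessel} is a Bessel inequality of the kind used for wavelet frames~\cite{Daub}. Lemma~\ref{lem:round} follows the method of Beck and Fiala~\cite{BF}.

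\paragraph{Organization.}
Section~\ref{sec:alg} describes the rounding algorithm and proves Theorem~\ref{thm:hit}. Section~\ref{sec:color} combines many runs of the algorithm into a coloring. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} lists open questions.

\section{The Rounding Algorithm}\label{sec:alg}

Let $P$ be a finite set with two linear orders, called \emph{side $1$} and \emph{side $2$}. Give every $p\in P$ a mass $x_p>0$, and put $\ell=\sum_px_p$. For $r\in\{1,2\}$, tile $[0,\ell)$ by half-open intervals $J_r(p)$ of length $x_p$, arranged in the order of side $r$. We call $J_r(p)$ the \emph{cell} of $p$ on side $r$.

Let $T_1\colon\R\to\R$ translate each $J_1(p)$ onto $J_2(p)$ and fix all points outside $[0,\ell)$. Let $T_2=T_1^{-1}$. Both maps preserve Lebesgue measure. A \emph{unit interval} is an interval $[a,a+1)$. We write $a^-=\max\{-a,0\}$.

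\begin{definition}
A \emph{window system} consists of a finite family of subintervals of $[0,\ell)$ for each side, called \emph{windows}, and a finite set of \emph{edges}. Each edge has a label in $P$ and a nonnegative weight, and is incident to at most one window of each side. We require the following.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*,itemsep=0pt]
\item Every unit interval in $[0,\ell)$ contains a window of each side.
\item If an edge labeled $p$ is incident to a window $W$ of side $r$, then $J_r(p)\cap W\ne\emptyset$.
\item The edges incident to any window have total weight at least $1$.
\end{enumerate}
The \emph{load} $\lambda(p)$ is the total weight of the edges labeled $p$, divided by $x_p$.
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that a set of edges contains an edge incident to every window. Then its labels meet every set $X\subseteq P$ that is consecutive on one side and has mass at least $1$.
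\end{lemma}

\begin{proof}
Let $X$ be consecutive on side $r$. Its cells on that side form an interval of length at least $1$, which contains a window $W$ of side $r$ by (W1). By (W2), every edge incident to $W$ has its label in $X$.
\end{proof}

The argument of~\cite{strips} corresponds to adjacent windows of length $1/2$, which give load $2$. To lower the load, we space the windows slightly farther apart. Condition (W1) then forces them to be shorter, so gaps appear between them. The gaps on one side take weight away from the windows on the other side, and the main task is to bound this loss.

\medskip\noindent\textbf{Combs:}
For a real number $q\ge100$, define
\[
L=\frac{q}{2q-1},\qquad\delta=\frac{L}{2q},
\qquad\text{so that}\qquad
\frac1L=2-\frac1q,\qquad L=\frac12+\delta<0.51 .
\]
Let $\psi_q$ be the $L$-periodic function given on $[-L/2,L/2)$ by
\[
\psi_q=\one_{[-2\delta,2\delta)}-2\cdot\one_{[-\delta,\delta)} .
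\]
A \emph{comb} is a pair $(q,t)$ with $t\in[0,L)$. We put $\psi_{q,t}(u)=\psi_q(u-t)$ and $\varphi_{q,t}=1+\psi_{q,t}$. The \emph{blocks} of the comb are the intervals $[t+jL,\,t+(j+1)L)$ for $j\in\Z$. Each block contains one \emph{tooth} $[t+jL+\delta,\,t+(j+1)L-\delta)$. Thus $\varphi_{q,t}$ takes the mass out of each gap between teeth and puts it back beside the gap.

\begin{lemma}\label{lem:comb}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item Every unit interval contains a tooth.
\item The function $\varphi_{q,t}$ takes values in $\{0,1,2\}$, vanishes outside the teeth, and has integral $L$ over each tooth. The integral of $|\psi_{q,t}|$ over a block is $4\delta$.
\item If $u$ is fixed and $t$ is uniform in $[0,L)$, then $\psi_{q,t}(u)$ equals $1$ with probability $1/q$, equals $-1$ with probability $1/q$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
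Some tooth starts in $[a,a+L)$. Its length is $L-2\delta=1-L$, so it lies in $[a,a+1)$. Parts (b) and (c) follow from the definition and from $2\delta/L=1/q$.
\end{proof}

\noindent\textbf{Algorithm:}
Put $Q=1/\eps=10^{22}$ and $R=16Q$. The algorithm takes two parameters, a \emph{scale} $i\in\{100,\dots,Q-1\}$ and an \emph{offset} $o\in\{0,\dots,R-1\}$. There are $N=Q-100$ scales. The offset divides $\R$ into the \emph{sectors}
\[
\Big[\frac{o+jR}{2},\ \frac{o+(j+1)R}{2}\Big),\qquad j\in\Z .
\]
Sectors make the random choices local, which will be needed in Section~\ref{sec:color}.

In Phase~I, we choose a comb for every side and every sector, independently. We take $q$ uniform in $[i,i+1]$ and then $t$ uniform in $[0,L)$. For $u\in\R$, let $\Psi_r(u)=\psi_{q,t}(u)$, where $(q,t)$ is the comb of side $r$ for the sector containing $u$. Let $\Phi_r=1+\Psi_r$. A tooth of the comb of side $r$ and sector $S$ is a \emph{regular window} of side $r$ if it lies in $S\cap[0,\ell)$. Define
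\[
z(u)=\Big(2-\frac1{i+1}\Big)\,\Phi_1(u)\,\Phi_2(T_1u).
\]
Partition each cell $J_1(p)$ according to which regular window of side $1$ contains $u$ and which regular window of side $2$ contains $T_1u$, where either may be absent. Each nonempty part becomes an edge labeled $p$ and incident to the windows that define it. Its weight is the integral of $z$ over the part.

For a bounded measurable function $F$ of bounded support, put
\[
e_r(F)=\int_\R F(u)\,\Psi_{3-r}(T_ru)\,du .
\]
For a regular window $W$ of side $r$, put $e_W=e_r(\Phi_r\one_W)$. If the comb of $W$ has period $L$, then $1/L\le2-1/(i+1)$. Hence the weight that Phase~I gives to $W$ is
\begin{equation}\label{eq:phase1}
\Big(2-\frac1{i+1}\Big)(L+e_W)\;\ge\;1-2e_W^- .
\end{equation}

In Phase~II, we make two repairs, using edges that are incident to a single window.
\begin{itemize}[itemsep=2pt]
\item Let $y_r=4e_W^-\Phi_r$ on each regular window $W$ of side $r$, and let $y_r=0$ elsewhere. For every cell $J_r(p)$ that meets such a window $W$, add an edge at $W$ with label $p$ and weight $\int_{J_r(p)\cap W}y_r$.
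\item For every sector endpoint $b$, each of the intervals $[b-\frac12,b)$ and $[b,b+\frac12)$ that lies in $[0,\ell)$ becomes a \emph{boundary window} on both sides. For every cell $J_r(p)$ that meets a boundary window $W$ of side $r$, add an edge at $W$ with label $p$ and weight $2|J_r(p)\cap W|$.
\end{itemize}
Let $\beta=2$ on the boundary windows and $\beta=0$ elsewhere. The loads are then
\begin{equation}\label{eq:load}
\lambda(p)=\frac1{x_p}\int_{J_1(p)}\big(z(u)+y_1(u)+y_2(T_1u)+\beta(u)+\beta(T_1u)\big)\,du .
\end{equation}

\begin{lemma}\label{lem:valid}
The algorithm always produces a window system, and all its loads are at most $28$.
\end{lemma}

\begin{proof}
Consider a unit interval in $[0,\ell)$. If it lies in one sector, it contains a regular window of each side by Lemma~\ref{lem:comb}(a). Otherwise it has a sector endpoint in its interior, and it contains one of the two boundary windows there. This proves (W1), and (W2) holds by construction.

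A boundary window receives weight exactly $1$. A regular window $W$ receives weight $4Le_W^-\ge2e_W^-$ in Phase~II, so (W3) follows from~\eqref{eq:phase1}. Finally, $z\le8$ and $\beta\le2$, while $|e_W|\le L<1$ gives $y_r\le8$.
\end{proof}

\subsection{Averaging over Scales}

Phase~I saves about $1/i$ against the load $2$. At a single scale, $e_W$ can also be of order $1/i$, and the repair may cancel the saving. We now show that a fixed instance cannot cause this at most scales.

For a real bounded measurable function $F$ of bounded support, define
\[
V(F,q)=\frac1L\int_0^L\Big(\int_\R F(v)\,\psi_{q,t}(v)\,dv\Big)^2dt .
\]

\begin{lemma}\label{lem:bessel}
$\displaystyle\int_{100}^\infty q\,V(F,q)\,dq\le5\,\|F\|_2^2$.
\end{lemma}

\begin{proof}
Write $\widehat F(\nu)=\int F(v)\exp(-2\pi\mathrm{i}\nu v)\,dv$. The periodic function $\psi_q$ has mean zero. Since $\delta/L=1/(2q)$, its $h$-th Fourier coefficient for $h\ne0$ is
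\[
c_h=\frac{\sin(2\pi h/q)-2\sin(\pi h/q)}{\pi h}
=-\frac{8}{\pi h}\,\sin^3\Big(\frac{\pi h}{2q}\Big)\cos\Big(\frac{\pi h}{2q}\Big).
\]
The function $t\mapsto\int F\psi_{q,t}$ is $L$-periodic, and its $h$-th Fourier coefficient has absolute value $|c_h|\,|\widehat F(h/L)|$. Since $h/L=2h-h/q$, Parseval's identity gives
\[
V(F,q)=2\sum_{h\ge1}c_h^2\,\big|\widehat F(2h-h/q)\big|^2 .
\]
Multiply by $q$ and integrate. In the $h$-th term, substitute $a=h/q$, so that $q\,|dq|=h^2a^{-3}|da|$. With
\[
K(a)=\frac{64\sin^6(\pi a/2)\cos^2(\pi a/2)}{\pi^2a^3},
\]
we obtain
\[
\int_{100}^\infty q\,V(F,q)\,dq
=2\sum_{h\ge1}\int_0^{h/100}K(a)\,|\widehat F(2h-a)|^2\,da
\le2\int_0^\infty|\widehat F(\nu)|^2\sum_{h:\,2h>\nu}K(2h-\nu)\,d\nu .
\]
By Plancherel's theorem, $2\int_0^\infty|\widehat F|^2=\|F\|_2^2$. It remains to bound the inner sum by $5$.

With $\theta=\pi a/2$, we have $K(a)=8\pi\,\theta^{-3}\sin^6\theta\cos^2\theta$. The values of $\theta$ in the inner sum are $\theta_0+j\pi$ for $j\ge0$, where $\theta_0\in(0,\pi]$. Since $0\le\sin\theta_0\le\theta_0$, the term $j=0$ is at most
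\[
8\pi\max_{0\le s\le1}s^3(1-s^2)=8\pi\Big(\frac35\Big)^{3/2}\frac25<4.7 .
\]
Since $\sin^6\theta\cos^2\theta\le27/256$, the other terms sum to at most $8\pi\cdot\frac{27}{256}\sum_{j\ge1}(j\pi)^{-3}<0.11$.
\end{proof}

Write $\E_{i,o}$ for expectation over a run with scale $i$ and offset $o$. Sums over $i$ range over all $N$ scales. Put
\[
H=\sum_i\frac1{i+1}>\ln\frac{Q}{101}>46 .
\]

\begin{lemma}\label{lem:interval}
For every offset $o$, every side $r$, and every fixed interval $I\subset\R$ of length $1/2$,
\[
\sum_i\E_{i,o}|e_r(\one_I)|\le\frac H8+5.05 .
\]
\end{lemma}

\begin{proof}
For a sector $S$, let $F_S$ be the indicator function of $T_r(I)\cap S$. These functions do not depend on $i$, and $\sum_S\|F_S\|_2^2=1/2$. We have $e_r(\one_I)=\sum_S\int F_S\Psi_{3-r}$. The summands are independent and have mean zero, so
\[
\E_{i,o}\big[e_r(\one_I)^2\big]=\sum_S\int_i^{i+1}V(F_S,q)\,dq .
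\]
Since $i+1\le1.01q$ for $q\ge i\ge100$, Lemma~\ref{lem:bessel} yields
\[
\sum_i(i+1)\,\E_{i,o}\big[e_r(\one_I)^2\big]\le1.01\cdot5\cdot\frac12=2.525 .
\]
Now apply the inequality $|a|\le\frac1{8(i+1)}+2(i+1)a^2$ to $a=e_r(\one_I)$ and sum over $i$.
\end{proof}

\subsection{The Expected Load}

Lemma~\ref{lem:interval} concerns a fixed interval, whereas the windows change with the scale. The next lemma shows that this makes only a second-order difference.

\begin{lemma}\label{lem:repair}
For every offset $o$, every side $r$, and every $u\in[0,\ell)$,
\[
\sum_i\E_{i,o}[y_r(u)]\le\frac H4+10.2 .
\]
\end{lemma}

\begin{proof}
Fix $i$ and write $\E=\E_{i,o}$. Let $(q,t)$ be the comb of side $r$ for the sector containing $u$. Let $\varphi=\varphi_{q,t}$, let $B$ be the block of this comb that contains $u$, and put $e_B=e_r(\varphi\one_B)$. If $u$ lies in a regular window $W$ of side $r$, then $W$ is the tooth of $B$ and $e_W=e_B$. Hence $y_r(u)\le4\varphi(u)e_B^-$ in all cases.

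The combs of the other side are independent of $(q,t)$. By Lemma~\ref{lem:comb}(c), any function $F$ determined by $(q,t)$ therefore satisfies
\begin{equation}\label{eq:cond}
\E\big[e_r(F)\mid q,t\big]=0,\qquad
\E\big[\,|e_r(F)|\mid q,t\big]\le\frac2i\,\|F\|_1 .
\end{equation}
The first identity gives $\E[e_B^-\mid q,t]=\frac12\E[\,|e_B|\mid q,t]$. Also, $\varphi(u)\le1$ unless $\varphi(u)=2$, which has probability at most $1/i$. Since $\|\varphi\one_B\|_1=L<0.51$, we get
\begin{equation}\label{eq:step1}
\E[y_r(u)]\le2\,\E\big[\varphi(u)|e_B|\big]\le2\,\E|e_B|+\frac{2.04}{i^2}.
\end{equation}

Write $B=[u-\alpha L,\,u+(1-\alpha)L)$. The variable $\alpha$ is uniform in $[0,1)$ and is independent of the combs of the other side. The interval $I_\alpha=[u-\alpha/2,\,u+(1-\alpha)/2)$ lies in $B$, and $|B\setminus I_\alpha|=\delta$. By Lemma~\ref{lem:comb}(b),
\[
\|\varphi\one_B-\one_{I_\alpha}\|_1\le4\delta+\delta\le\frac{1.275}{i}.
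\]
So~\eqref{eq:cond} gives $\E|e_B|\le\E|e_r(\one_{I_\alpha})|+2.55/i^2$. Together with~\eqref{eq:step1}, this shows that
\[
\E_{i,o}[y_r(u)]\le2\int_0^1\E_{i,o}|e_r(\one_{I_a})|\,da+\frac8{i^2}.
\]
For each $a$, the interval $I_a$ has length $1/2$ and does not depend on $i$. Summing over $i$, and using Lemma~\ref{lem:interval} and $\sum_i i^{-2}\le1/99$, we obtain the bound $H/4+10.1+8/99$.
\end{proof}

\begin{lemma}\label{lem:load}
For every $p\in P$,
\[
\frac1{NR}\sum_{i,o}\E_{i,o}[\lambda(p)]\le2-2\eps .
\]
\end{lemma}

\begin{proof}
We bound the average of the integrand in~\eqref{eq:load} at each $u$. The variables $\Phi_1(u)$ and $\Phi_2(T_1u)$ are independent and have mean $1$, so $\E_{i,o}[z(u)]=2-1/(i+1)$. For every offset, Lemma~\ref{lem:repair} and $H>46$ give
\[
\sum_i\E_{i,o}\big[z(u)+y_1(u)+y_2(T_1u)\big]\le2N-H+\frac H2+20.4\le2N-2.6 .
\]
Any given real number lies in a boundary window for at most two of the $R$ offsets. Hence the average of $\beta(u)+\beta(T_1u)$ over the offsets is at most $8/R=\eps/2$. Since $1/N\ge\eps$, the overall average is at most $2-2.6\eps+\eps/2$.
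\end{proof}

\subsection{Weighted Hitting Set}

\Hit*

\begin{proof}
Take an optimal solution $x$ of~\eqref{eq:lp} with $x\le1$, discard the points with $x_p=0$, and use the remaining values as masses. Run the algorithm with a uniformly random scale and offset. Give each edge labeled $p$ the cost $w(p)$. Compute a minimum-cost set of edges that covers all windows, and return its labels. By Lemma~\ref{lem:cover}, they form a hitting set.

Each edge is incident to at most one window of each side, so the window--edge incidence matrix is totally unimodular~\cite{Schrijver}. The optimal cover can thus be found in polynomial time, and it costs no more than any fractional cover. By (W3), the edge weights form a fractional cover of cost $\sum_pw(p)x_p\lambda(p)$. By Lemma~\ref{lem:load}, its expectation is at most $(2-2\eps)\LP$.

Since $\ell\le|P|$, there are $O(|P|)$ windows and edges. Only their incidences are needed, and these are determined by polynomially many comparisons of endpoints. We reveal the bits of $q$ and $t/L$ for each relevant comb until all comparisons are decided. The random endpoints have bounded densities, so this takes expected polynomial time.
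\end{proof}

\section{Polychromatic Colorings}\label{sec:color}

Fix a large integer $m$ and give every point the mass $x_p=1/m$. Any $m$ consecutive points then have mass $1$. We build about $\sqrt m$ window systems, distribute the points among them, and obtain about $\sqrt m$ colors from each. All bounds must be independent of $|P|$.

We use the Lov\'asz Local Lemma in the following form~\cite{AS}. Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $D$ of the others. If $3\rho(D+1)\le1$, then with positive probability none of the events occurs.

\begin{lemma}\label{lem:many}
There is an absolute constant $m_0$ with the following property. For $m\ge m_0$ and $G=NR\lceil\sqrt m\rceil$, there are $G$ window systems whose loads $\lambda_1,\dots,\lambda_G$ satisfy
\[
\sum_{\gamma=1}^G\lambda_\gamma(p)\le\Big(2-\frac{3\eps}2\Big)G\qquad\text{for every }p\in P .
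\]
\end{lemma}

\begin{proof}
Run the algorithm $\lceil\sqrt m\rceil$ times for each pair $(i,o)$, with all runs independent. Let $\mathcal A_p$ be the event that the inequality fails at $p$. By Lemma~\ref{lem:load}, its left-hand side has expectation at most $(2-2\eps)G$. By Lemma~\ref{lem:valid}, it is a sum of $G$ independent variables in $[0,28]$. Hoeffding's inequality~\cite{Hoeffding} gives
\[
\Pr[\mathcal A_p]\le\rho:=\exp\Big(-\frac{2G(\eps/2)^2}{28^2}\Big).
\]

Call two points \emph{neighbors} if their positions differ by at most $Rm$ on some side. Each point has at most $4Rm$ neighbors other than itself. A sector has length $R/2$, so the points whose cells on a given side meet a given sector are pairwise neighbors.

Consider the terms of~\eqref{eq:load} in one run. The function $\beta$ is deterministic. The term $z$, and the regular windows that meet the cells of $p$, are determined by the combs of the sectors that meet these cells. Let $W$ be a regular window of side $r$ that meets $J_r(p)$. The number $e_W$ depends in addition on the combs of side $3-r$ for the sectors that meet $T_r(W)$. This set is covered by the cells $J_{3-r}(p')$ with $J_r(p')\cap W\ne\emptyset$, and each such $p'$ is $p$ or a neighbor of $p$.

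Thus $\mathcal A_p$ is determined by the combs whose sectors meet, on their own side, a cell of $p$ or of a neighbor of $p$. If $\mathcal A_p$ and $\mathcal A_{p'}$ share such a comb, then $p$ and $p'$ are at distance at most $3$ in the neighbor graph. We may therefore take $D+1=(4Rm+1)^3$. Since $\rho=\exp(-\Omega(\sqrt m))$, the Local Lemma applies for all large $m$.
\end{proof}

To distribute the points we use the following rounding lemma, which is proved in Appendix~\ref{app:round}.

\begin{restatable}{lemma}{Round}\label{lem:round}
Consider finitely many labeled edges with nonnegative weights, each incident to at most two windows. Suppose that the edges with any given label have total weight at most $1$, and that the edges incident to any given window have total weight at least $\kappa$. Then there is a set of edges with distinct labels that contains at least $\kappa-4$ edges incident to every window.
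\end{restatable}

\Upper*

\begin{proof}
Let $k$ be large and $m=\lfloor(2-\eps)k\rfloor$. Order $P$ by each of the two coordinates, breaking ties arbitrarily. Every strip with at least $m$ points contains $m$ points that are consecutive on one side.

Take the $G$ window systems of Lemma~\ref{lem:many}, and regard windows of different systems as distinct. Multiply all edge weights by
\[
\kappa=\frac{m}{(2-3\eps/2)\,G}.
\]
Every window now has weight at least $\kappa$. The edges labeled $p$, over all systems, have total weight $\frac\kappa m\sum_\gamma\lambda_\gamma(p)\le1$. By Lemma~\ref{lem:round}, we can select edges with distinct labels so that every window is incident to at least $c=\lfloor\kappa\rfloor-4$ selected edges. Here $c\ge1$ for large $k$.

Fix one system. Its windows and selected edges form a bipartite multigraph, once every missing endpoint is supplied by a new vertex of degree $1$. Split each window into several vertices, dividing its edges so that one of these vertices has degree exactly $c$ and the others have degree at most $c$. By K\H{o}nig's theorem, a bipartite multigraph of maximum degree at most $c$ has a proper edge-coloring with $c$ colors. In such a coloring, every window is incident to all $c$ colors.

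Use a separate palette for each system. Give each point the color of the selected edge that it labels, and an arbitrary color if there is no such edge. By Lemma~\ref{lem:cover}, any $m$ consecutive points on either side receive all $Gc$ colors. Since $G=O(\sqrt k)$,
\[
Gc\;\ge\;\frac{m}{2-3\eps/2}-5G\;\ge\;k+\frac{\eps k}4-1-5G\;\ge\;k
\]
for all sufficiently large $k$. Merging color classes leaves exactly $k$ colors.
\end{proof}

\section{An Explicit Lower-Bound Construction}\label{sec:lower}

For integers $s,M\ge1$, the set $P_{s,M}$ consists of $5M$ \emph{clusters} $A_j,B_j,C_j,D_j,Z_j$, for $1\le j\le M$, with $s$ points each. Every cluster is consecutive on both axes, and the clusters appear in the following orders:
\[
\begin{aligned}
\text{left to right:}\quad&A_1B_1C_1D_1Z_1\ \ A_2B_2C_2D_2Z_2\ \cdots\ A_MB_MC_MD_MZ_M,\\
\text{bottom to top:}\quad&A_1B_1C_1D_1\ \ A_2B_2C_2D_2\ \cdots\ A_MB_MC_MD_M\ \ Z_1Z_2\cdots Z_M .
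\end{aligned}
\]
Within each cluster, the vertical order is the reverse of the horizontal order; see Figure~\ref{fig:lower}. All coordinates are distinct, so every set of consecutive points is cut out by a strip.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[step=1,black!15,very thin] (0,0) grid (10,10);
\foreach \x/\y/\n in {0/0/A_1,1/1/B_1,2/2/C_1,3/3/D_1,4/8/Z_1,5/4/A_2,6/5/B_2,7/6/C_2,8/7/D_2,9/9/Z_2}{
  \draw[blue!60!black,fill=blue!6] (\x,\y) rectangle ++(1,1);
  \foreach \a in {0.2,0.4,0.6,0.8}{\fill ({\x+\a},{\y+1-\a}) circle (0.06);}
  \node[font=\scriptsize] at ({\x+0.5},-0.4) {$\n$};
  \node[font=\scriptsize] at (-0.55,{\y+0.5}) {$\n$};
}
\end{tikzpicture}
\caption{The set $P_{4,2}$. Any two of the clusters $D_1,Z_1,A_2$ are adjacent on one of the axes.}
\label{fig:lower}
\end{figure}

\begin{lemma}\label{lem:lower}
If $Y\subseteq P_{s,M}$ meets every set of $2s-1$ points that are consecutive on one of the axes, then $|Y|\ge4M-2$.
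\end{lemma}

\begin{proof}
For a cluster $X$, let $n(X)=|Y\cap X|$ and $n'(X)=\max\{n(X)-1,0\}$. Two clusters that are adjacent on some axis contain $2s$ consecutive points, so $Y$ meets at least one of them. In particular, for $j<M$, the set $Y$ meets at least two of the clusters $D_j,Z_j,A_{j+1}$. Hence
\begin{equation}\label{eq:junction}
\min\{n(D_j),1\}+n(Z_j)+\min\{n(A_{j+1}),1\}\ge2 .
\end{equation}
We claim that, for every $j\le M$,
\begin{equation}\label{eq:interior}
n'(A_j)+n(B_j)+n(C_j)+n'(D_j)\ge2 .
\end{equation}
This is clear if $Y$ meets both $B_j$ and $C_j$. By symmetry, it remains to treat the case $n(B_j)=0$, in which $Y$ meets both $A_j$ and $C_j$.

Suppose that $n(A_j)=n(C_j)=1$, and that the two points are the $a$-th point of $A_j$ and the $b$-th point of $C_j$, counted from the left. The numbers of points strictly between them in the horizontal and vertical orders are, respectively,
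\[
(s-a)+s+(b-1)\qquad\text{and}\qquad(a-1)+s+(s-b).
\]
These numbers sum to $4s-2$, so one of them is at least $2s-1$. None of the points counted belongs to $Y$, which is a contradiction. Therefore $n(A_j)+n(C_j)\ge3$, and~\eqref{eq:interior} follows.

Add the $M-1$ inequalities~\eqref{eq:junction} and the $M$ inequalities~\eqref{eq:interior}. Since $\min\{n(X),1\}+n'(X)=n(X)$, the left-hand sides sum to at most $|Y|$.
\end{proof}

\Lower*

\begin{proof}
Let $s=\lceil4k/5\rceil-1$, so that $s\ge1$ and $5s\le4k-1$. Let $M=2k+1$. If $m(k)\le2s-1$, then $P_{s,M}$ splits into $k$ sets that satisfy the hypothesis of Lemma~\ref{lem:lower}. This gives
\[
k(4M-2)\le5sM\le(4k-1)M,
\]
and so $M\le2k$, a contradiction. Hence $m(k)\ge2s$.
\end{proof}

\Gap*

\begin{proof}
Take $P_{s,M}$ with unit weights, and let $\cS$ consist of all sets of $2s-1$ points that are consecutive on one of the axes. The assignment $x_p=1/(2s-1)$ is feasible, so $\LP\le5sM/(2s-1)$. By Lemma~\ref{lem:lower}, the integrality gap is at least
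\[
\frac{(4M-2)(2s-1)}{5sM},
\]
which tends to $8/5$ as $s$ and $M$ grow.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that both classical bounds for axis-parallel strips can be improved by a linear term: every limit point of $m(k)/k$ lies in $[8/5,\,2-\eps]$. The integrality gap of the two-order Hitting Set problem lies in the same interval.

The exact constants remain open, and we do not know whether they coincide. Our $\eps$ is very small because the scales must span a wide range before the saving in Phase~I outweighs the repair. A much better bound will probably require windows that adapt to the instance. It would also be interesting to find the first $k$ with $m(k)<2k-1$. Finally, Aloupis et al.~\cite{strips} proved the bound $2k-1$ for the dual problem as well, where the strips are colored and deeply covered points must see all colors. Our method does not address that bound.

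\appendix

\section{Deferred Proof of the Rounding Lemma}\label{app:round}

\Round*

\begin{proof}
For each label, add a dummy edge that is incident to no window and brings the total weight of the label to exactly $1$. We modify the weights in steps and preserve these totals. Call an edge \emph{fractional} if its current weight lies in $(0,1)$. Call a window \emph{active} if it is incident to at least five fractional edges.

Suppose that there are $f>0$ fractional edges. A label with a fractional edge has at least two of them, so there are at most $f/2$ such labels. There are at most $2f/5$ active windows. Since $f/2+2f/5<f$, some nonzero change of the fractional weights preserves the total of every label and of every active window. Move in this direction until one of the fractional weights first reaches $0$ or $1$.

Integral weights are never changed, so the process ends with all weights in $\{0,1\}$. The total weight at a window stays constant while the window is active. Once it is inactive, at most four of its edges can still change, each by less than $1$. Its final weight is therefore at least $\kappa-4$. The edges of weight $1$, other than the dummies, form the required set.
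\end{proof}

\end{document}
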